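# A short proof that the Bergsma–Dassios sign covariance characterizes independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the sign covariance $\tau^*$ is nonnegative and vanishes only under independence. The proof treats all bivariate laws at once and uses no densities, integration by parts or discretization. When two of its four arguments are fixed, the symmetrized kernel of $\tau^*$ is positive semidefinite up to an additive constant. A one-line cancellation then writes $\tau^*$ as an expected sum of squared covariances.

## 1. Introduction

Let $(X_i,Y_i)$, $i=1,\dots,4$, be independent copies of a pair $(X,Y)$ of real random variables. Bergsma and Dassios [2] defined

$$
a(s,t,u,v)=\operatorname{sign}\bigl(|s-t|+|u-v|-|s-u|-|t-v|\bigr),
$$

$$
\tau^*=E\,a(X_1,X_2,X_3,X_4)\,a(Y_1,Y_2,Y_3,Y_4).
$$

**Theorem 1.** *For every law of $(X,Y)$ we have $\tau^*\ge0$, with equality if and only if $X$ and $Y$ are independent.*

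For Borel sets $A$ and $B$, write

$$
C(A,B)=P(X\in A,\,Y\in B)-P(X\in A)\,P(Y\in B),
$$

and put $\Delta(x,y)=C((-\infty,x],(-\infty,y])$. The coefficients of Hoeffding [9] and of Blum, Kiefer and Rosenblatt [4] are, respectively,

$$
D=E\,\Delta(X_1,Y_1)^2,\qquad R=E\,\Delta(X_1,Y_2)^2 .
$$

### Previous proofs

The main theorem of [2] is Theorem 1 for laws that are discrete, absolutely continuous, or a mixture of the two. Its proof uses two auxiliary inequalities and repeated summation and integration by parts. The general case was left as a conjecture.

For continuous margins, Drton, Han and Shi [6] obtained the theorem from the identity $\tau^*=12D+24R$, which goes back to work of Yanagimoto [12]. See Chan et al. [5] for a version in terms of permutation patterns. The identity can fail when there are ties, so this route does not cover the theorem of [2].

Two proofs for arbitrary laws appeared in 2026.

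- Grünewald and Huang [8] encode rational probability tables by labelled trees and prove an identity involving four families of squares. They reach general laws by rational approximation and quantization, and obtain $\tau^*\ge2R$.
- Bergsma and Dassios [3] write $\tau^*=12\widetilde D+24\widetilde R$ for tie-symmetrized versions of $D$ and $R$. They bound both terms on finite tables, using matrix inequalities and a sum-of-squares certificate, and then quantize. Their results give $\tau^*\ge\frac43D+\frac83R$.

### What is new

Theorem 1 is therefore known. What is new here is its proof, through the exact formula in Theorem 2 below.

For $s\le t$, let $c(u)=\min(\max(u,s),t)$ be the point of $[s,t]$ nearest to $u$. Let $\mathcal L(s,t)=\mathcal L(t,s)$ be the following list of sets, counted with multiplicity:

$$
(-\infty,s)\ \text{twice},\qquad (t,\infty)\ \text{twice},\qquad \text{each fibre of } c \text{ once}.
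$$

If $s<t$, the fibres are $(-\infty,s]$, $[t,\infty)$ and the singletons in between. If $s=t$, the only fibre is $\mathbb R$. Define

$$
\Gamma(s,t;s',t')=\sum_{A\in\mathcal L(s,t)}\ \sum_{B\in\mathcal L(s',t')}C(A,B)^2 .
$$

A singleton contributes only if it is an atom of the corresponding margin, so only countably many terms are nonzero.

Let $Y_1',\dots,Y_4'$ be copies of $Y$, independent of each other and of all the $(X_i,Y_i)$.

**Theorem 2.** *For every law of $(X,Y)$,*

$$
3\tau^*=E\,\Gamma(X_1,X_2;Y_1,Y_2)+2\,E\,\Gamma(X_1,X_2;Y_1,Y_2').
$$

Bergsma and Dassios [2] attributed the complexity of their proof to the difficulty of expressing $\tau^*$ through positive definite kernels, or as an expected squared norm. Theorem 2 does both. It replaces the finite-table algebra of [3, 8] by one pointwise identity, equation (4) below, and needs no passage from tables to general laws.

Sections 2 and 3 contain the whole proof and use no result from the references.

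## 2. Proof of Theorem 2

Square brackets around a statement denote its indicator. Put $[st|uv]=1$ if $\max(s,t)<\min(u,v)$ or $\max(u,v)<\min(s,t)$, and $[st|uv]=0$ otherwise.

### Step 1. Symmetrize the kernel

This step is known [2, 3] and is included for completeness. First,

$$
a(s,t,u,v)=[su|tv]-[st|uv]. \tag{1}
$$

Indeed, with $e_z=[z\le r]$ we have $|z-w|=\int(e_z-e_w)^2\,dr$. Hence the argument of the sign in $a$ equals $2\int(e_s-e_v)(e_u-e_t)\,dr$. The integrand is $1$ when $r$ separates $\{s,u\}$ from $\{t,v\}$, is $-1$ when $r$ separates $\{s,t\}$ from $\{u,v\}$, and is $0$ otherwise. At most one of these two separations is possible, and (1) follows.

Now define

$$
b(s,t,u,v)=2[st|uv]-[su|tv]-[sv|tu].
$$

This kernel is unchanged by swapping $s$ with $t$, swapping $u$ with $v$, or swapping the pair $(s,t)$ with $(u,v)$. It also satisfies

$$
b(s,t,u,v)+b(s,u,t,v)+b(s,v,t,u)=0. \tag{2}
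$$

There are three ways to split $\{1,2,3,4\}$ into two pairs. By exchangeability, the probability that one given splitting separates the $X_i$ and a second given splitting separates the $Y_i$ takes only two values: $p$ if the splittings are equal, and $q$ if they differ. Expanding the products gives $\tau^*=2p-2q$ and

$$
E\,b(X_1,X_2,X_3,X_4)\,b(Y_1,Y_2,Y_3,Y_4)=6p-6q=3\tau^*. \tag{3}
$$

### Step 2. Fix two arguments

For all real $s,t,u,v$, with ties allowed,

$$
1+b(s,t,u,v)=\sum_{A\in\mathcal L(s,t)}[u\in A]\,[v\in A]. \tag{4}
$$

To prove this, we may assume $s\le t$. Then

$$
[su|tv]=[\max(s,u)<\min(t,v)]=[c(u)<c(v)],
$$

since each of the last two conditions says that $s<t$, $s<v$, $u<t$ and $u<v$. Likewise $[sv|tu]=[c(v)<c(u)]$. Therefore

$$
1+b(s,t,u,v)=2\,[u,v<s]+2\,[u,v>t]+[c(u)=c(v)],
$$

which is (4).

### Step 3. Write $\Gamma$ in terms of $b$

For bounded Borel functions $k,l$ on $\mathbb R^2$, put

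$$
H(k,l)=E\,k(X_3,X_4)\bigl\{l(Y_3,Y_4)-l(Y_3',Y_4)-l(Y_3,Y_4')+l(Y_3',Y_4')\bigr\}.
$$

(This is the expression defining the Hilbert–Schmidt independence criterion [7].) The form $H$ is bilinear, and it vanishes if $k$ or $l$ is constant. If $k(u,v)=[u,v\in A]$ and $l(u,v)=[u,v\in B]$, then

$$
H(k,l)=E\prod_{i=3}^4[X_i\in A]\bigl([Y_i\in B]-[Y_i'\in B]\bigr)=C(A,B)^2 .
$$

So (4) gives

$$
\Gamma(s,t;s',t')=H\bigl(b(s,t,\cdot,\cdot),\,b(s',t',\cdot,\cdot)\bigr). \tag{5}
$$

To justify summing term by term, note that two independent copies of a variable almost surely do not coincide at a non-atom. Singletons that are not atoms may thus be dropped from (4). What remains is a countable sum of nonnegative terms, bounded by $3$. Formula (5) also shows that $\Gamma$ is bounded and Borel.

For $S\subseteq\{1,2,3,4\}$, let $m_S$ be the expectation in (3) with $Y_i$ replaced by $Y_i'$ for each $i\in S$. In particular, $m_\varnothing=3\tau^*$. By (5) and Fubini's theorem,

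$$
\begin{aligned}
E\,\Gamma(X_1,X_2;Y_1,Y_2)&=m_\varnothing-m_3-m_4+m_{34},\\
E\,\Gamma(X_1,X_2;Y_1,Y_2')&=m_2-m_{23}-m_{24}+m_{234}.
\end{aligned} \tag{6}
$$

### Step 4. Cancel

The symmetries of $b$ give $m_2=m_3=m_4$ and $m_{23}=m_{24}$.

Put $\varphi(s,t)=E\,b(s,t,X_3,X_4)$ and $\psi(s,t)=E\,b(s,t,Y_3,Y_4)$. Integrate (2) against the law of $X$, first in $u,v$ and then in $t,u,v$. This gives

$$
E\,b(s,X_2,t,X_4)=-\tfrac12\varphi(s,t),\qquad E\,b(s,X_2,X_3,X_4)=0 .
$$

The same holds for $Y$ and $\psi$. Given the pairs $(X_i,Y_i)$ with $i\notin S$, the two factors in $m_S$ are independent. Hence

$$
m_{34}=E\,\varphi(X_1,X_2)\psi(Y_1,Y_2),\qquad
m_{24}=\tfrac14E\,\varphi(X_1,X_3)\psi(Y_1,Y_3)=\tfrac14m_{34},\qquad
m_{234}=0 .
$$

The first line of (6) plus twice the second is therefore

$$
m_\varnothing+(2m_2-m_3-m_4)+(m_{34}-4m_{24})+2m_{234}=m_\varnothing=3\tau^*. \qquad\blacksquare
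$$

## 3. Proof of Theorem 1

Theorem 2 shows that $\tau^*\ge0$. Under independence every $C(A,B)$ is zero, so $\tau^*=0$.

For the converse, note that $C(A,B)^2$ is unchanged when $A$ or $B$ is replaced by its complement. Up to complements, $\mathcal L(s,t)$ contains $(-\infty,s]$ and $(-\infty,t]$ as two separate entries. For $s<t$, take $(-\infty,s]$ and $(t,\infty)$. For $s=t$, take both copies of $(t,\infty)$. Keeping only these entries gives

$$
\Gamma(s,t;s',t')\ge\Delta(s,s')^2+\Delta(s,t')^2+\Delta(t,s')^2+\Delta(t,t')^2. \tag{7}
$$

By Theorem 2,

$$
3\tau^*\ge(2D+2R)+2(D+3R)=4D+8R. \tag{8}
$$

Thus $\tau^*=0$ forces $R=0$. It is well known that $R=0$ implies independence [4, 11]. Here is a proof for arbitrary laws.

*Claim. If $W$ is a bounded random variable and $G(x)=E\bigl(W\,[X\le x]\bigr)$ vanishes on a Borel set $N$ with $P(X\in N)=1$, then $G$ vanishes everywhere.*

Fix $x$. If $N\cap(-\infty,x]$ is empty, then $P(X\le x)=0$ and so $G(x)=0$. Otherwise choose $x_1\le x_2\le\cdots$ in this set so that each point of the set is at most some $x_n$. Then $[X\le x_n]\to[X\le x]$ almost surely, and $G(x)=\lim G(x_n)=0$. This proves the claim.

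The function $\Delta(\cdot,y)$ has this form, with $W=[Y\le y]-P(Y\le y)$. So does $\Delta(x,\cdot)$, with the roles of $X$ and $Y$ exchanged.

Suppose $R=0$. By Fubini's theorem, for $P_Y$-almost every $y$ the function $\Delta(\cdot,y)$ vanishes $P_X$-almost everywhere, and hence everywhere. So for every $x$, the function $\Delta(x,\cdot)$ vanishes $P_Y$-almost everywhere, and hence everywhere. Thus $\Delta\equiv0$, which means that $X$ and $Y$ are independent. $\blacksquare$

## 4. Remarks

Nothing in this section is needed for the proof.

**The known lower bound.** Inequality (8) is the bound $\tau^*\ge\frac43D+\frac83R$ that follows from [3]. We do not reprove the separate bounds on $\widetilde D$ and $\widetilde R$ established there.

**Continuous margins.** Without atoms, singletons contribute nothing. Up to complements and null sets, $\mathcal L(s,t)$ for $s\ne t$ then consists of three copies each of $(-\infty,s]$ and $(-\infty,t]$. So in both expectations of Theorem 2, $\Gamma$ is almost surely nine times the right side of (7). Theorem 2 becomes the identity $\tau^*=12D+24R$ of [6, 12].

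**A check with ties.** Let $X=Y$ be uniform on $\{1,2,3\}$. Directly from (1),

$$
\tau^*=4P(X_1,X_2<X_3,X_4)=\tfrac{28}{81}.
$$

The two expectations in Theorem 2 are $\frac{268}{729}$ and $\frac{244}{729}$, and indeed $\frac{268}{729}+2\cdot\frac{244}{729}=3\cdot\frac{28}{81}$.

**Trees.** The same argument proves the nonnegativity of the quartet covariance of [8]. Let $X$ and $Y$ be jointly distributed random vertices of two finite trees. Let $[st|uv]$ indicate that the path from $s$ to $t$ and the path from $u$ to $v$ share no vertex, and define $b$ as before. Let $c(u)$ be the vertex of the $s$–$t$ path nearest to $u$.

Then $[su|tv]=1$ exactly when $c(u)$ is strictly closer to $s$ than $c(v)$ is. Also, $[st|uv]=1$ exactly when $u$ and $v$ lie in the same component of the tree with the $s$–$t$ path deleted. So (4) holds with $\mathcal L(s,t)$ listing each such component twice and each fibre of $c$ once. Steps 3 and 4 use only (2), (4) and the symmetries of $b$, so they give $m_\varnothing\ge0$.

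In particular, take two binary phylogenetic trees on the same $n$ leaf labels that disagree on $d$ quartets. Let $X$ and $Y$ be the two leaves carrying one uniformly random label. Averaged over the orderings of four sampled labels, the product of the two kernels is $2$ on an agreeing quartet and $-1$ on a disagreeing one. It is $2$ when the labels have multiplicities $2+1+1$ or $2+2$, and $0$ in the remaining cases. Hence

$$
0\le n^4m_\varnothing=24\left(2\binom n4-3d\right)+12n(n-1)(n-2)+6n(n-1),
$$

that is,

$$
d\le\frac23\binom n4+\frac{n(n-1)(2n-3)}{12}.
$$

This gives the asymptotic bound conjectured by Bandelt and Dress [1], and proved by Pachter [10] and by Grünewald and Huang [8].

## References

1. H.-J. Bandelt and A. Dress. Reconstructing the shape of a tree from observed dissimilarity data. *Adv. Appl. Math.* 7 (1986), 309–343.
2. W. Bergsma and A. Dassios. A consistent test of independence based on a sign covariance related to Kendall's tau. *Bernoulli* 20 (2014), 1006–1028. arXiv:1007.4259.
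3. W. Bergsma and A. Dassios. Bergsma–Dassios sign covariance with ties: a nonnegative decomposition and sharp bounds. arXiv:2609.06529 (2026).
4. J. R. Blum, J. Kiefer and M. Rosenblatt. Distribution free tests of independence based on the sample distribution function. *Ann. Math. Statist.* 32 (1961), 485–498.
5. T. F. N. Chan, D. Král', J. A. Noel, Y. Pehova, M. Sharifzadeh and J. Volec. Characterization of quasirandom permutations by a pattern sum. *Random Structures Algorithms* 57 (2020), 920–939.
6. M. Drton, F. Han and H. Shi. High-dimensional consistent independence testing with maxima of rank correlations. *Ann. Statist.* 48 (2020), 3206–3227.
7. A. Gretton, O. Bousquet, A. Smola and B. Schölkopf. Measuring statistical dependence with Hilbert–Schmidt norms. In *Algorithmic Learning Theory*, Springer (2005), 63–77.
8. S. Grünewald and L. Huang. Bergsma–Dassios sign covariance characterises independence for arbitrary real-valued bivariate laws. arXiv:2608.30331 (2026).
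9. W. Hoeffding. A non-parametric test of independence. *Ann. Math. Statist.* 19 (1948), 546–557.
10. L. Pachter. The maximum quartet distance between phylogenetic trees. arXiv:2608.03542 (2026).
11. L. Weihs, M. Drton and N. Meinshausen. Symmetric rank covariances: a generalized framework for nonparametric measures of dependence. *Biometrika* 105 (2018), 547–562.
12. T. Yanagimoto. On measures of association and a related problem. *Ann. Inst. Statist. Math.* 22 (1970), 57–63.
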